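\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{On self-coverings of Poincar\'e duality groups of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hillman has asked whether a $PD_3$-group with isomorphic subgroups of different finite index must be soluble or virtually a product. We prove that the answer is yes for the cyclic covers determined by an epimorphism onto $\bZ$, if the isomorphism preserves the kernel. No finiteness condition is imposed on the kernel: we show that it is a closed surface group. We also show that every $PD_3$-group that is not co-Hopfian virtually maps onto $\bZ$, and that a residually finite $PD_3$-group with a tower of regular self-coverings is virtually nilpotent or virtually a product. The general form of Hillman's question remains open.
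\end{abstract}

\section{Introduction}

Let $M$ be a closed aspherical $3$-manifold. If $M$ is finitely covered by a torus bundle or by the product of a surface and a circle, then it has homeomorphic finite covers of different degrees. By work of Wang--Wu \cite{WW} and Yu--Wang \cite{YW}, together with geometrization, this happens in no other case. The proof is geometric, and one would like to know whether the statement follows from Poincar\'e duality alone.

\begin{defn}
A group $G$ is a \emph{$PD_3$-group} if it is of type $FP$, the group $H^3(G;\bZ G)$ is infinite cyclic, and $H^i(G;\bZ G)=0$ for $i\neq3$. It is \emph{virtually a product} if it has a subgroup of finite index isomorphic to $\pi_1(S)\times\bZ$ for a closed surface $S$. A group satisfies the \emph{volume condition} if isomorphic subgroups of finite index have the same index, and is \emph{co-Hopfian} if it is not isomorphic to a proper subgroup of itself.
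\end{defn}

It is not known whether every $PD_3$-group is a $3$-manifold group, or even finitely presentable. Question 41 in Hillman's list \cite{HilQ} asks whether all $PD_3$-groups satisfy the volume condition, apart from those that are soluble or virtually products. We begin with the covers that unwrap a map to the circle. Given an epimorphism $\chi:G\to\bZ$, write $G_n=\chi^{-1}(n\bZ)$.

\paragraph{Example}Let $G=K\rtimes\bZ$ be the group of the mapping torus of a surface homeomorphism of finite order $d$. Then there is an isomorphism $G\to G_{d+1}$ that preserves $K$.

\medskip
Our main result says that every such isomorphism between cyclic covers comes from a surface bundle that is virtually a product.

\begin{thma}
Let $G$ be a $PD_3$-group and let $\chi:G\to\bZ$ be an epimorphism with kernel $K$. Suppose that for some distinct positive integers $m$ and $n$ there is an isomorphism $\phi:G_m\to G_n$ with $\phi(K)=K$. Then $K$ is a closed surface group, $G$ is the fundamental group of a surface bundle over the circle, and $G$ is virtually a product.
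\end{thma}

The condition $\phi(K)=K$ holds automatically when $G_m$ has first Betti number $1$, so we obtain the following.

\begin{cor}
Let $G$ be a $PD_3$-group that is not virtually a product, and let $\chi:G\to\bZ$ be an epimorphism. If $b_1(G_m)=1$, then $G_m\not\cong G_n$ for all $n\neq m$.
\end{cor}

The closest earlier results assume a finiteness property of some subgroup. The kernel $K$ is known to be a surface group if it is of type $FP_2$ (\cite{HilF}, Theorem 2.12), or just finitely generated \cite{HK}. The core theorem of Kapovich and Kleiner \cite{KK} finds surface groups inside one-ended $FP_2$ subgroups. Whether finitely generated subgroups of $PD_3$-groups are of type $FP_2$ is itself one of the questions in \cite{HilQ}. The work in Theorem A lies in proving that $K$ is finitely generated. Self-similarity alone does not force this: Thompson's group $F$ is isomorphic to its cyclic covers determined by the slope at $0$ (see \cite{BW}), and there the kernel is infinitely generated.

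Next we consider self-embeddings, for which no map to $\bZ$ is given in advance.

\begin{thmb}
A $PD_3$-group that is not co-Hopfian has a subgroup of finite index that maps onto $\bZ$.
\end{thmb}

Following van Limbeek \cite{vL}, one can single out the self-coverings all of whose iterates are regular. For residually finite groups, we identify these up to finite index.

\begin{thmc}
Let $G$ be a $PD_3$-group and let $\phi$ be an injective, non-surjective endomorphism of $G$ such that $\phi^i(G)\unlhd G$ for all $i$. Then either $G$ is virtually a product, or the profinite completion $\widehat G$ is virtually soluble. If $G$ is residually finite, then $G$ is virtually a product or virtually nilpotent.
\end{thmc}

Several ideas are borrowed. Jaikin-Zapirain and Linton \cite{JL} deduce finite generation of a projective relation module from finiteness of its dimension, using a division ring or the Atiyah conjecture. Proposition \ref{fill} adapts this argument, with a scaling argument in place of those hypotheses. Heights on free resolutions go back to Bieri and Renz \cite{BR}, and duality with bounded displacement is used in \cite{KK}. Lemma \ref{tracks} is a form of Kneser's count, in the manner of Dunwoody \cite{Dun}. Theorems B and C use Reid's results on endomorphisms of profinite groups \cite{Rei}, which were applied to self-embeddings of discrete groups in \cite{HLL}.

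These theorems do not answer Hillman's question in full. Even the following special case is left open.

\begin{que}
Let $G$ be a $PD_3$-group that is not co-Hopfian. Is $G$ virtually soluble or virtually a product?
\end{que}

\section{Preliminaries and general remarks}

A subgroup of finite index in a $PD_3$-group is a $PD_3$-group, whose orientation character is the restricted one. A subgroup of infinite index has cohomological dimension at most $2$ \cite{Str}. In particular, every injective endomorphism has image of finite index, and every isomorphism between subgroups of finite index respects the orientation character $w_1$.

We will use the following two results. The first combines \cite{HilF}, Theorem 2.12 with the classification of $PD_2$-groups \cite{EM,EL}.

\begin{thm}\label{fibre}
Let $G$ be a $PD_3$-group with a normal subgroup $K$ of type $FP_2$ such that $G/K\cong\bZ$. Then $K$ is a closed surface group.
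\end{thm}

The second consists of Theorem A, Corollary 1.3 and Proposition 2.8 of \cite{Rei}. Part (ii) rests on work of Gl\"ockner and Willis \cite{GW}.

\begin{thm}\label{reid}
Let $P$ be a finitely generated profinite group and let $\phi$ be an injective continuous endomorphism of $P$ with open image.
\begin{enumerate}[(i)]
\item We have $P=N\rtimes H$, where $N=\{x\mid\phi^i(x)\to1\}$ and $H=\bigcap_i\phi^i(P)$ are closed. Moreover $\phi(H)=H$ and $\phi^i(N)=N\cap\phi^i(P)$ for all $i$.
\item $N$ is open in a direct product of finitely many nilpotent uniform pro-$p$ groups (for various $p$) and a pronilpotent group of finite exponent.
\item A finitely generated profinite group, every open subgroup of which contains a normal subgroup isomorphic to the whole group, is torsion-free abelian.
\end{enumerate}
\end{thm}

Given a group $K$, let $\mcN$ be its von Neumann algebra, and let $\dim$ be the dimension function on arbitrary $\mcN$-modules (\cite{Lue}, Theorem 6.7). It is additive on short exact sequences, and the dimension of a directed union is the supremum of the dimensions. Non-zero submodules of $\mcN$ have positive dimension. Automorphisms of $K$ preserve the trace, so twisting a module by one does not change its dimension.

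\medskip
For the rest of this section and the next, $G$ is an orientable $PD_3$-group, $\chi:G\to\bZ$ is an epimorphism with kernel $K$, and $\chi(t)=1$. Since $G$ is of type $FP_2$, it is an HNN extension with stable letter $t$ and finitely generated base $V\le K$ \cite{BS}. Let $T$ be the Bass--Serre tree. Its vertices are the cosets $gV$, and $gV$ is adjacent to $gtV$. The \emph{height} of $gV$ is $\chi(g)$, so adjacent vertices differ in height by $1$. The set $T_a$ of vertices of height $a$ is a transitive $K$-set. The groups $V_i=t^iVt^{-i}$ generate $K$.

Let $\Gamma$ be the Cayley graph of $G$ with respect to $t$ and a finite generating set of $V$. Each vertex $u=gV$ of $T$ spans a connected subgraph $\Gamma_u$ of $\Gamma$. Extend the chain complex $C_1\to C_0$ of $\Gamma$ to a resolution $C_*$ of $\bZ$ by finitely generated free $\bZ G$-modules, in such a way that the basis elements of $C_2$ are bounded by closed edge paths. A \emph{cell} is a translate $ge$ of a basis element $e$, and its \emph{height} is $\chi(g)$. The edge from $g$ to $gs$ has height $\chi(g)$. Fix an integer $c_0\ge1$ such that, in degrees at most $3$, the boundary of a cell involves only cells within $c_0$ of its height. Write $Z=\partial C_2$ for the module of $1$-cycles.

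Given a $\bZ K$-module $L$, let $C^i(L)$ be the group of $K$-homomorphisms $C_i\to L$ that vanish on all cells outside some bounded range of heights. Write $H^i(L)$ for the cohomology of this complex.

\begin{lem}\label{dual}
There is a constant $c_1$ with the following property. For every $\bZ K$-module $L$ there is an isomorphism $H_2(K;L)\to H^1(L)$ that takes the class of a cycle of $(L\otimes C_*)_K$ with heights in $[a,a']$ to the class of a cocycle with heights in $[a-c_1,a'+c_1]$.
\end{lem}

\begin{proof}
Let $M=\bZ G\otimes_KL=\bigoplus_ht^{-h}\otimes L$. Shapiro's lemma gives identifications
\[(L\otimes C_i)_K=(M\otimes C_i)_G,\qquad C^i(L)=\Hom_G(C_i,M).\]
Each of these groups is a finite direct sum of copies of $M$, and in each the summands $t^{-h}\otimes L$ correspond to the cells of height $h$. Poincar\'e duality $H_2(G;M)\to H^1(G;M)$ is induced by cap product with a fundamental cycle. On chains this is given by a finite matrix over $\bZ G$ that does not depend on $M$, so it changes heights by a bounded amount.
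\end{proof}

Let $\Omega$ be a $K$-set, let $\epsilon:\bZ\Omega\to\bZ$ be the augmentation, and let $e_i$ be the edge from $t^i$ to $t^{i+1}$. The \emph{degree} of a cocycle $\xi\in C^1(\bZ\Omega)$ is
\[\deg\xi=\sum_{i\in\bZ}\epsilon\xi(e_i).\]
It depends only on the class of $\xi$, and is preserved by maps of $K$-sets.

\begin{lem}\label{fixed}
Let $F\in C^0(L)$, and suppose that $F\partial$ vanishes on all edges with heights in $[h,h']$. Then $F(t^h)=\sum_{i<h}F\partial(e_i)$, and this element is fixed by $V_i$ for $h\le i\le h'$.
\end{lem}

\begin{proof}
The formula holds because $F(t^i)=0$ for $i\ll0$. For $h\le i\le h'$ we have $F(t^i)=F(t^h)$, and $F$ is constant on $t^iV$. So if $k\in V_i$, then $kF(t^i)=F(kt^i)=F(t^i)$.
\end{proof}

\section{Fillings and self-similarity}

The following condition will do the job that coherence usually does.

\begin{defn}
Say that $G$ has \emph{bounded fillings} if the $1$-cycles of $\Gamma_V$ all lie in one finitely generated $\bZ K$-submodule of $Z$.
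\end{defn}

\begin{lem}\label{local}
Suppose that $G$ has bounded fillings. Then there is an integer $b\ge0$ with the following property. If $\Omega$ is a $K$-set that admits a $K$-map to $T_a$, then every class in $H^1(\bZ\Omega)$ is represented by a cocycle with heights in $[a-b,a+b]$.
\end{lem}

\begin{proof}
Each of finitely many generators of the given submodule bounds a $2$-chain, and $K$ preserves heights. Translating by $G$, we obtain $b_0$ such that for every $u\in T_a$, every cycle in $\Gamma_u$ bounds a chain with heights in $[a-b_0,a+b_0]$.

The complex $(\bZ\Omega\otimes C_*)_K$ is the direct sum of the complexes $(C_*)_\Sigma$, where $\Sigma$ runs over the stabilisers of orbit representatives in $\Omega$. Such a group $\Sigma$ fixes some $u\in T_a$. Take a free $\bZ\Sigma$-resolution $B_*$ of $\bZ$, and construct a comparison map $B_*\to C_*$ as follows. Since $\Gamma_u$ is connected and $\Sigma$-invariant, we can map $B_0$ and $B_1$ into the chains of $\Gamma_u$. We can then map $B_2$ to chains with heights in $[a-b_0,a+b_0]$, and extend arbitrarily to higher degrees. The comparison map is a homotopy equivalence, so every class in $H_2(\Sigma;\bZ)$ is represented by a cycle with heights in this interval. Now apply Lemma \ref{dual}, with $b=b_0+c_1$.
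\end{proof}

For the rest of this section, suppose that there is an isomorphism
\begin{equation}\label{hyp}
\phi:G_m\to G_n\quad\text{with}\quad\chi\circ\phi=\lambda\chi,\quad\lambda=n/m>1.
\end{equation}
Then $\phi(K)=K$, and $\phi^j$ maps $G_{m^j}$ onto $G_{n^j}$ for all $j\geq1$.

The complex $C_*$ is a free resolution over both $G_m$ and $G_n$, with finitely many orbits of cells in each degree. Hence there are augmentation-preserving chain maps $\Phi,\Psi:C_*\to C_*$, semilinear over $\phi$ and $\phi^{-1}$ respectively, together with equivariant homotopies $\Psi\Phi\simeq1$ and $\Phi\Psi\simeq1$. In each degree, up to a bounded error, $\Phi$ multiplies heights by $\lambda$, $\Psi$ divides them by $\lambda$, and the homotopies preserve them.

\begin{prop}\label{fill}
If (\ref{hyp}) holds, then $G$ has bounded fillings.
\end{prop}

\begin{proof}
Truncate $C_*$ above degree $3$, and let $\mcC=\mcN\otimes_{\bZ K}C_*$, where $\mcN$ is the von Neumann algebra of $K$. For real $a$, let $\mcC_{\le a}$ be the subcomplex spanned in degree $i$ by the cells of height at most $a-ic_0$. Put
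\[Q_a=H_2(\mcC/\mcC_{\le a}),\qquad A_a=\mathrm{im}\bigl(H_2(\mcC_{\le a})\to H_2(\mcC)\bigr).\]
Multiplication by $t$ gives semilinear isomorphisms that increase $a$ by $1$. The maps $\Phi$ and $\Psi$ also act semilinearly on $\mcC$. There is an integer $c\geq0$ such that, for all $a$,
\[\Phi(\mcC_{\le a})\subseteq\mcC_{\le\lambda a+c},\qquad\Psi(\mcC_{\le\lambda a-c})\subseteq\mcC_{\le a},\]
and the homotopies take $\mcC_{\le a}$ into $\mcC_{\le a+c}$. In what follows, $b$ denotes a large integer.

We first show that $\dim Q_0$ is finite. For integers $a$, the number $\nu=\dim A_{a+1}/A_a$ does not depend on $a$. It is finite, because $A_{a+1}/A_a$ is a subquotient of $H_2(\mcC_{\le a+1}/\mcC_{\le a})$. Now $\Phi$ induces a semilinear automorphism of $H_2(\mcC)$, and
\[\Phi(A_0)\subseteq A_c\subseteq A_{\lfloor\lambda b\rfloor-c}\subseteq\Phi(A_b).\]
Thus $\nu b\ge\nu(\lfloor\lambda b\rfloor-2c)$ for all large $b$, which forces $\nu=0$. Since $H_2(\mcC)$ is the union of the $A_b$, we have $\dim H_2(\mcC)/A_0=0$. Consider the exact sequence
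\[0\to H_2(\mcC)/A_0\to Q_0\to H_1(\mcC_{\le0}).\]
Every class in the image of the last map is represented by a cycle with heights in $[-3c_0,-c_0]$. Such cycles lie in a fixed finitely generated free $\mcN$-module, so the image has finite dimension. Hence so does $Q_0$.

Let $d(b)$ be the dimension of the image of $Q_0\to Q_b$. The same number is the dimension of the image of $Q_a\to Q_{a+b}$ for every integer $a$. Each element of $Q_0$ is represented by a finite chain, and so vanishes in some $Q_b$. As $\dim Q_0<\infty$, it follows that $d(b)\to0$. On the other hand, the homotopy $\Psi\Phi\simeq1$ shows that the map $Q_0\to Q_b$ equals the composite
\[Q_0\xrightarrow{\ \Phi\ }Q_c\longrightarrow Q_{\lfloor\lambda b\rfloor-c}\xrightarrow{\ \Psi\ }Q_b.\]
So $d(b)\le d(\lfloor\lambda b\rfloor-2c)$. For large $b$, the iterates of $b\mapsto\lfloor\lambda b\rfloor-2c$ tend to infinity. Therefore $d(b)=0$ for all large $b$.

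We deduce the following for large $b$.
\begin{quote}
$(*)$ Let $\theta:Z\to\bZ K$ be a $K$-homomorphism such that $\theta\partial$ vanishes on all $2$-cells of height at most $b$. Then $\theta$ vanishes on the cycles of $\Gamma_V$.
\end{quote}
Indeed, $\theta\partial$ induces an $\mcN$-homomorphism $Q_{c_0+b}\to\mcN$. This vanishes on the image of $Q_{c_0}$, since that image has dimension $0$. A cycle $z$ of $\Gamma_V$ has height $0$, so if $z=\partial y$, then $y$ defines an element of $Q_{c_0}$. The value of our homomorphism on its image is $\theta(z)$, which is therefore zero.

The same argument applied to $-\chi$ shows that $(*)$ also holds with `at least $-b$' in place of `at most $b$'. Fix $b\ge c_0$ for which both versions hold.

Since $K$ has cohomological dimension at most $2$, the module $Z=\ker(C_1\to C_0)$ is projective over $\bZ K$. So there are elements $z_i\in Z$ and $K$-homomorphisms $\theta_i:Z\to\bZ K$ such that every $z\in Z$ is given by the finite sum $\sum_i\theta_i(z)z_i$. The $2$-cells with heights in $[-b,b]$ form finitely many $K$-orbits. Hence there is a finite set $I$ such that $\theta_i\partial$ vanishes on all of these cells whenever $i\notin I$.

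Let $i\notin I$. Write $\theta_i\partial=\eta_++\eta_-$, where $\eta_+$ is supported at heights greater than $b$ and $\eta_-$ at heights less than $-b$. The boundary of a $3$-cell cannot meet both of these ranges, so $\eta_+$ and $\eta_-$ each vanish on $\partial C_3$. As $C_2/\partial C_3\cong Z$, we have $\eta_\pm=\theta_\pm\partial$ for $K$-homomorphisms $\theta_\pm:Z\to\bZ K$. By the two versions of $(*)$, the map $\theta_i=\theta_++\theta_-$ vanishes on the cycles of $\Gamma_V$. These cycles therefore lie in the submodule generated by $\{z_i\mid i\in I\}$.
\end{proof}

The second consequence of self-similarity is that some class is carried by the stabilisers of pairs of vertices at very different heights.

\begin{lem}\label{tracks}
Suppose that (\ref{hyp}) holds, and let $q$ be a positive integer. Then for some integer $a$ there is a cocycle of degree $1$ in $C^1(\bZ[T_a\times T_{a+q}])$.
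\end{lem}

\begin{proof}
Let $r$ be the rank of $C_2$, and let $\ell$ bound the lengths of the boundary paths of the $2$-cells. After replacing $\phi$ by a power, we may assume that $n>2\ell rmq$. Define a map $\psi$ from $G$ to the vertices of $T$ by
\[\psi(gt^i)=\phi(g)V\qquad(g\in G_m,\ 0\le i<m).\]
Then $\psi(gx)=\phi(g)\psi(x)$ for all $g\in G_m$ and $x\in G$, and the height of $\psi(x)$ is $n\lfloor\chi(x)/m\rfloor$.

Given a $2$-cell $e$, let $Y_e$ be the subtree of $T$ spanned by the images under $\psi$ of the vertices on its boundary path. \emph{Mark} these images, and also the vertices of valency at least $3$ in $Y_e$. This marks at most $2\ell$ vertices. There are $rm$ orbits of $2$-cells under $G_m$, so the heights of all marked vertices form at most $2\ell rm$ residue classes modulo $n$. One of these is the class of $0$. By the choice of $n$, there is an integer $a$ such that no marked vertex, and no vertex $\psi(x)$, has height strictly between $a$ and $a+q$.

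Let $u$ and $v$ be vertices of $T$ whose heights are not strictly between $a$ and $a+q$. A \emph{crossing} is a subpath of the geodesic from $u$ to $v$ that has one end $u_-\in T_a$, the other end $u_+\in T_{a+q}$, and all other vertices at heights strictly in between. Let $\omega(u,v)\in\bZ[T_a\times T_{a+q}]$ be the sum over all crossings of $\pm(u_-,u_+)$, with sign $+$ for a crossing that goes up and sign $-$ for one that goes down. The function $\omega$ is $K$-equivariant and antisymmetric. It is additive when a geodesic is subdivided at a vertex whose height is not strictly between $a$ and $a+q$.

Define $\xi'$ on the edge of $\Gamma$ from $x$ to $x'$ by $\xi'(x,x')=\omega(\psi(x),\psi(x'))$. The boundary of a $2$-cell $e$ gives a closed walk in $Y_e$, made up of arcs that join consecutive marked vertices. A closed walk in a tree traverses each such arc equally often in the two directions. So $\xi'(\partial e)=0$.

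There are finitely many $G_m$-orbits of edges. Hence the geodesic associated with an edge of height $h$ stays within a bounded distance of height $\lambda h$, and $\xi'$ vanishes outside a bounded range of heights. Also $\xi'(kx,kx')=\phi(k)\xi'(x,x')$ for $k\in K$. It follows that $\xi=\xi'\Psi$ is a cocycle in $C^1(\bZ[T_a\times T_{a+q}])$.

Finally, $\epsilon\xi'=\eta\partial$, where $\eta(x)$ is $1$ if $\psi(x)$ has height at least $a+q$, and $0$ otherwise. The chain $\Psi(t^i)$ has augmentation $1$ and heights close to $i/\lambda$. So for large $i$ we have $\deg\xi=\eta\Psi(t^i)-\eta\Psi(t^{-i})=1$.
\end{proof}

\section{Main theorems}

\begin{thm}\label{fp2}
Let $G$ be an orientable $PD_3$-group satisfying (\ref{hyp}). Then $K$ is of type $FP_2$.
\end{thm}

\begin{proof}
By Proposition \ref{fill}, $G$ has bounded fillings. Let $b$ be as in Lemma \ref{local}, and let $q=2b+3$. Lemma \ref{tracks} gives a class of degree $1$ in $H^1(\bZ\Omega)$, where $\Omega=T_a\times T_{a+q}$. Apply Lemma \ref{local} to the two projections of $\Omega$. The class then has a representative $\xi_-$ with heights in $[a-b,a+b]$, and a representative $\xi_+$ with heights in $[a+q-b,a+q+b]$.

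Write $\xi_--\xi_+=F\partial$ with $F\in C^0(\bZ\Omega)$, and let $h=a+b+1$. Then $F\partial$ vanishes at heights $h$ and $h+1$. By Lemma \ref{fixed}, the element $F(t^h)$ is fixed by $W=\langle V_h,V_{h+1}\rangle$, and its augmentation is $\deg\xi_-=1$. In particular it is non-zero, so $W$ has a finite orbit on $\Omega$. Hence $W$ has a finite orbit on $T$, and so fixes a vertex $v$. Now $V_h$ and $V_{h+1}$ are the stabilisers of two adjacent vertices. The geodesic from one of these vertices to $v$ passes through the other, so one of the two stabilisers contains the other.

Our hypotheses are unchanged if $(\chi,t)$ is replaced by $(-\chi,t^{-1})$. We may therefore assume that $V_i\le V_{i+1}$ for all $i$. Then $K=\bigcup_iV_i$, and there is a $K$-map $T_a\to T_{a'}$ for every $a'\ge a$.

By projecting, we obtain a class of degree $1$ in $H^1(\bZ T_a)$. For each $a'\ge a$, Lemma \ref{local} gives a representative $\xi_{a'}$ of this class with heights in $[a'-b,a'+b]$. Put
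\[y=\sum_{i}\xi_a(e_i)\in\bZ T_a.\]
For large $a'$, apply Lemma \ref{fixed} to a cochain with coboundary $\xi_a-\xi_{a'}$. It shows that $y$ is fixed by $V_i$ for $a+b<i<a'-b$. Since $y$ does not depend on $a'$, it is fixed by $K$. But $K$ is transitive on $T_a$ and $\epsilon y=1$, so $T_a$ is a single vertex. Thus $K=V$ is finitely generated.

Now $\Gamma_V$ is a Cayley graph of $K$. Send each vertex $kt^i$ of $\Gamma$ to $k$, and send the edges equivariantly to paths in $\Gamma_V$, fixing the edges of $\Gamma_V$. This defines a $K$-equivariant retraction of $Z$ onto the module of cycles of $\Gamma_V$. That module lies in a finitely generated submodule of $Z$, so it is the image of this submodule under the retraction. Hence it is finitely generated, which means that $K$ is of type $FP_2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $G^\circ=G_2\cap\ker w_1$ and $K^\circ=K\cap\ker w_1$. Then $G^\circ$ is orientable, $\chi/2$ maps it onto $\bZ$ with kernel $K^\circ$, and $\phi$ restricts to an isomorphism $G^\circ_m\to G^\circ_n$ that preserves $K^\circ$. We may replace $\phi$ by $\phi^2$ or $\phi^{-2}$, changing $m$ and $n$ accordingly, so that (\ref{hyp}) holds for $G^\circ$.

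By Theorem \ref{fp2}, $K^\circ$ is of type $FP_2$, and hence so is $K$. By Theorem \ref{fibre}, both are closed surface groups, and the surface of $K^\circ$ is orientable because $G^\circ$ is. Every automorphism of a closed surface group is induced by a homeomorphism, so $G$ is the fundamental group of a mapping torus.

Let $f,\alpha\in\Out(K^\circ)$ be induced by $t^2$ and $\phi$ respectively. Then $\alpha^jf^{m^j}\alpha^{-j}=f^{n^j}$ for all $j$, so $f^{n^j}$ has word length $O(j+m^j)$ in $\Out(K^\circ)$. The powers of an element of infinite order in a mapping class group have linearly growing word length \cite{FLM}; for the torus this holds because $\mathrm{GL}_2(\bZ)$ is virtually free. As $n>m$, the element $f$ has finite order. Thus some $z\in G^\circ$ with $\chi(z)\neq0$ centralises $K^\circ$, and $K^\circ\times\langle z\rangle$ has finite index in $G$.
\end{proof}

We turn to self-embeddings. If $\phi$ is an injective endomorphism of a $PD_3$-group $G$, then $\phi(G)$ has some finite index $k$. The induced endomorphism of $\widehat G$ is injective and has open image of index $k$. Theorem \ref{reid} therefore gives $\widehat G=N\rtimes H$, with $|N:\phi(N)|=k$.

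\begin{proof}[Proof of Theorem B]
Let $\phi$ be a self-embedding of index $k>1$. Passing to $\ker w_1$, we may assume that $G$ is orientable. Suppose for a contradiction that $b_1(\Delta)=0$ for every subgroup $\Delta$ of finite index. By duality, $b_2(\Delta)=0$ as well. Let $p$ be a prime dividing $k$. The group $N$ is pronilpotent; write $N=P\times N'$, where $P$ is its Sylow $p$-subgroup. Since $\phi(P)<P$, the group $P$ is infinite.

We claim first that $H$ is a pro-$p'$ group. If not, there is an open characteristic subgroup $H_2$ of $H$ such that $H/H_2$ has a subgroup $H_1/H_2$ of order $p$. Replacing $\phi$ by a power, we may assume that it acts trivially on $H/H_2$. Let $\Delta_i$ be the preimage of $NH_i$ in $G$. Then $\phi(\Delta_i)$ is a subgroup of index $k$ in $\Delta_i$, and $\phi$ acts trivially on the group $\Delta_1/\Delta_2$ of order $p$.

Let $\Lambda_i\in\bF_p$ be the alternating sum of the traces of $\phi^*$ on $H^*(\Delta_i;\bF_p)$. Shapiro's lemma gives $H^*(\Delta_2;\bF_p)=H^*(\Delta_1;\bF_p[\Delta_1/\Delta_2])$, compatibly with $\phi^*$. The coefficient module on the right has a filtration with $p$ trivial factors, so $\Lambda_2=p\Lambda_1=0$. On the other hand, by the Hopf trace formula, $\Lambda_2$ is the reduction modulo $p$ of the rational Lefschetz number. The rational cohomology of $\Delta_2$ lies in degrees $0$ and $3$, where $\phi^*$ acts as $1$ and $\pm k$. So $\Lambda_2=1$. This contradiction proves the claim.

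Next we show that $\widehat G$ has no element of order $p$, by an argument that goes back to Reznikov \cite{Rez}; see also \cite{KZ}. Let $\Delta$ have finite index in $G$. Every class in $H^j(\Delta;\bF_p)$ with $j>0$ restricts to zero on some subgroup of finite index. This is clear for $j=1$ and $j>3$. For $j=3$ it holds because $\Delta$ has subgroups of index divisible by $p$. For $j=2$, the class is integral because $H^3(\Delta;\bZ)$ is torsion-free; as $b_2(\Delta)=0$, it comes from the Bockstein of a homomorphism $\Delta\to\bQ/\bZ$, and so vanishes on the kernel. Taking the limit of the Hochschild--Serre spectral sequences over the finite quotients of $\Delta$, we get $H^*(\widehat\Delta;\bF_p)=H^*(\Delta;\bF_p)$. Thus $H^4(-;\bF_p)$ vanishes on all open subgroups of $\widehat G$, and hence on all closed subgroups. This excludes subgroups of order $p$.

So $P$ is torsion-free. By Theorem \ref{reid}(ii), it is isomorphic to an open subgroup of a nilpotent uniform pro-$p$ group. Being infinite, finitely generated and nilpotent, $P$ has a characteristic quotient $M\cong\bZ_p^d$ with $d\ge1$. We have $\widehat G=P\rtimes N'H$, and $N'H$ is a pro-$p'$ group, so its image in $\mathrm{GL}_d(\bZ_p)$ is finite. If $U$ is the kernel of its action on $M$, then the open subgroup $P\rtimes U$ maps onto $M$. The corresponding subgroup of $G$ has infinite abelianisation, a contradiction.
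\end{proof}

Theorem C will follow from Theorem A and the next proposition.

\begin{prop}\label{alex}
Let $\Delta$ be an orientable $PD_3$-group and let $K\unlhd\Delta$, with $\Delta/K\cong\bZ^r$ and $r\ge2$. Let $\phi$ be an injective endomorphism of $\Delta$ with $\phi(K)=K$. Suppose that no eigenvalue of the induced endomorphism $A$ of $\bZ^r$ is an algebraic unit. Then $\dim_\bF H_1(K;\bF)\le1$ for every field $\bF$.
\end{prop}

\begin{proof}
Let $R=\bF[\bZ^r]$ and let $\sigma$ be the endomorphism of $R$ induced by $A$. Then $R$ is free over $\sigma(R)$ of rank $k=|\det A|>1$. Each $\mcA_i=H_i(K;\bF)=H_i(\Delta;R)$ is a finitely generated $R$-module, and $\phi$ induces a $\sigma$-semilinear bijection of $\mcA_i$. So the rank of $\mcA_i$ over $R$ equals its rank over $\sigma(R)$, which is $k$ times as large. Hence $\mcA_i$ is a torsion module.

Let $\delta\in R$ be the order of $\mcA_i$, that is, a generator of its divisor. The order of $\mcA_i$ over $\sigma(R)$ is, up to units, both $\sigma(\delta)$ and the norm of $\delta$. Let $\Pi$ be the Newton polytope of $\delta$. Over an algebraic closure of $\bF$, the norm is a product of $k$ factors, each obtained from $\delta$ by multiplying its coefficients by roots of unity. So $A\Pi$ is a translate of $k\Pi$, and $k^{-1}A$ maps the polytope $\Pi-\Pi$ onto itself. Consequently $k^{-1}A$ has finite order on the span of $\Pi-\Pi$. If this span were non-zero, then $A$ would have an eigenvalue $k\zeta$ with $\zeta$ a root of unity. The other $r-1\ge1$ eigenvalues would then be algebraic integers with product $\pm\zeta^{-1}$, hence units. Therefore $\Pi$ is a point and $\delta$ is a unit.

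Thus every $\mcA_i$ has support of codimension at least $2$, so $\Hom_R(\mcA_i,R)=\Ext^1_R(\mcA_i,R)=0$. The universal coefficient spectral sequence now gives $H^2(\Delta;R)\cong\Ext^2_R(\bF,R)$, which has dimension at most $1$ over $\bF$. By duality, $H^2(\Delta;R)\cong\mcA_1$ as vector spaces.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $K=\bigcap_i\phi^i(G)$, so that $\phi(K)=K$. The quotient $G/K$ is free abelian; this is due to van Limbeek \cite{vL}, and can be seen as follows. The subgroups $\phi^i(\widehat G)$ are normal in $\widehat G$, so $H$ is normal and $N\cong\widehat G/H$ is finitely generated. The subgroups $\phi^i(N)=N\cap\phi^i(\widehat G)$ are open and normal in $N$, are isomorphic to $N$, and have trivial intersection. By Theorem \ref{reid}(iii), $N$ is torsion-free abelian. Since $K$ is the preimage of $H$ in $G$, we get $G/K\cong\bZ^r$, where $r\ge1$.

If $r=1$, then $\phi$ is an isomorphism $G\to G_k$ that preserves $K$, and Theorem A shows that $G$ is virtually a product.

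Suppose that $r\ge2$. The endomorphism $A$ of $\bZ^r$ induced by $\phi$ satisfies $\bigcap_iA^i\bZ^r=0$, so none of its eigenvalues is an algebraic unit. Replace $G$ and $K$ by their intersections with $\ker w_1$. This replaces $\bZ^r$ by an $A$-invariant sublattice of finite index, and we still have $\phi(K)=K$.

Let $D$ be a fully invariant subgroup of finite index in $G$, and let $E=KD/D$. Then $\phi$ induces an automorphism of $E$, so some power $\phi^j$ acts trivially on $E$. Let $S$ be a Sylow $\ell$-subgroup of $E$ and let $\Delta$ be its preimage in $G$. Then $\phi^j(\Delta)\le\Delta$ and $\phi^j(K\cap\Delta)=K\cap\Delta$. Proposition \ref{alex} applies, so $H_1(K\cap\Delta;\bF_\ell)$ has dimension at most $1$. Since $K\cap\Delta$ maps onto $S$, the group $S$ is cyclic. Thus all Sylow subgroups of $E$ are cyclic, and $E$ is metabelian. Every subgroup of finite index in $G$ contains such a subgroup $D$, so $\widehat G$ is soluble of derived length at most $3$.

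If $G$ is residually finite, then it is soluble. A soluble $PD_3$-group is polycyclic of Hirsch length $3$ \cite{Bie}. As $G$ is torsion-free and $r\ge2$, the group $K$ is trivial or infinite cyclic. Hence $G$ is virtually nilpotent.
\end{proof}

\end{document}
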